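\documentclass[preprint,11pt]{elsarticle}
\usepackage{amsmath,amssymb}

\parskip=\smallskipamount

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}

\newcommand{\B}{\mathbb{B}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\fN}{\mathfrak{N}}
\newcommand{\pf}{\noindent{\em Proof.}\ }
\newcommand{\fin}{\hfill$\Box$\medskip}

\begin{document}

\begin{frontmatter}
\title{Rigid Oka-1 Domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For every $n\ge 2$ we construct an Oka-1 domain in $\C^n$ whose nonconstant
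entire curves admit no deformations other than reparametrizations.
Thus the basic Oka principle for maps from open Riemann surfaces does not
imply the parametric Oka principle. The same failure occurs for Stein
sources of any fixed dimension $d<n$.
\smallskip

\noindent{\bf R\'esum\'e}
\smallskip

{\bf Domaines Oka-1 rigides.}
Pour tout $n\ge 2$, nous construisons un domaine Oka-1 dans $\C^n$ dont les
courbes enti\`eres non constantes ne se d\'eforment que par reparam\'etrage.
Le principe d'Oka pour les surfaces de Riemann ouvertes n'entra\^{\i}ne donc
pas sa version param\'etrique.
\end{abstract}
\end{frontmatter}

\section{Oka properties for sources of bounded dimension}

Let $Y$ be a connected complex manifold and let $d\ge 1$ be an integer.
We call $Y$ an {\em Oka-$d$ manifold} if the following holds.
Suppose that $X$ is a Stein manifold of dimension at most $d$,
$K\subset X$ is compact and $\cO(X)$-convex, $A\subset X$ is closed and
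discrete, and $f\colon X\to Y$ is continuous and is holomorphic near
$K\cup A$. Then $f$ is homotopic to a holomorphic map $F$ that is as close as
desired to $f$ on $K$ and agrees with $f$ to a prescribed finite order at
each point of $A$. For $d=1$ these are the {\em Oka-1 manifolds} of
Alarc\'on and Forstneri\v c \cite{AF}. (For $d>1$, interpolation along
subvarieties of positive dimension is not included.)

With no bound on the dimension one obtains the Oka manifolds, for which
Forstneri\v c proved that the basic Oka property implies the parametric one
\cite{F09,F10}. His argument in \cite{F10} applies the basic property on the
total space of a vector bundle, in order to replace a local spray by a
global one. It therefore calls on sources of higher dimension.
An, Du, Guo, Wang and Xie \cite[Theorem 1.4]{ADGWX} recently showed that $Y$
is Oka if each of its points is the image of $0$ under an entire map
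$\C^{\dim Y}\to Y$ with invertible differential at $0$. Hence Oka-$d$
manifolds of dimension at most $d$ are Oka. In higher dimensions they need
not be, as complements of the unavoidable discrete sets of Rosay and Rudin
show \cite{F06,RR}. The theory of Oka-1 manifolds developed in \cite{AF,FL}
concerns individual maps, and to our knowledge it has remained open whether
these manifolds satisfy the Oka principle for families of maps from open
Riemann surfaces. We show that they need not.

\begin{theorem}\label{thm}
Let $1\le d<n$. Every compact set in $\C^n$ lies in a dense connected open
set $Y\subset\C^n$ with the following two properties.
\begin{itemize}
\item[\rm (a)] $Y$ is an Oka-$d$ manifold.
\item[\rm (b)] Let $g_t\colon\C^d\to Y$ $(t\in[0,1])$ be a continuous family
of holomorphic maps, and let $g_{t_0}$ be an immersion at $\zeta_0$.
Then there is a neighborhood $U$ of $\zeta_0$ such that
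\[
   g_t=g_{t_0}\circ\chi_t \quad\text{on } U \text{ for all $t$ near $t_0$},
\]
where $\chi_t\colon U\to\C^d$ is holomorphic, depends continuously on $t$,
and is the identity for $t=t_0$.
\end{itemize}
\end{theorem}

The {\em parametric Oka-$d$ property} is the requirement in the definition
above for a family $f_p$ depending continuously on a point $p$ of a compact
set $P\subset\R^m$. The maps $F_p$ and the homotopies must be continuous in
$p$, and the homotopies must be stationary over a given closed set
$P_0\subset P$ on which $f_p$ is already holomorphic. This property implies
that the inclusion $\cO(X,Y)\hookrightarrow\cC(X,Y)$ is a weak homotopy
equivalence. By Theorem \ref{thm} it can fail with a single real parameter.

\begin{corollary}\label{cor}
Let $Y$ be a domain as in Theorem \ref{thm} containing $\{|z|\le 2\}$.

\noindent{\rm (i)} Put $f_t(\zeta)=(\zeta,t,0,\ldots,0)$ for $t\in[0,1]$ and
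$\zeta$ near the closed unit ball of $\C^d$. This family cannot be
approximated arbitrarily well on that ball by continuous families of entire
maps $g_t\colon\C^d\to Y$. Nor does any such family have the same $1$-jets
at $0$ as $f_t$.

\noindent{\rm (ii)} No holomorphic map $\C^d\times\{t\in\C:|t|<1\}\to Y$ has
rank $d+1$ at any point.

\noindent{\rm (iii)} If $d=1$, then infinitely many path components of
$\cO(\C^*,Y)$ lie in one path component of $\cC(\C^*,Y)$.
\end{corollary}

\pf In either case of (i), the first $d$ components of $g_t$ would have a
nondegenerate zero $\zeta_t$ near $0$, continuous in $t$. By (b) the point
$g_t(\zeta_t)$ is independent of $t$, whereas its next coordinate is close
to $t$. In (ii), apply (b) along a real segment in the $t$-disc.

For (iii), put ${\rm per}(g)=\int_{|\zeta|=1}z_2(g)\,dz_1(g)$, and let $g_t$
be a path in $\cO(\C^*,Y)$. If $g_{t_0}$ is nonconstant, it is an immersion
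along some circle centered at $0$. Apply (b) to $g_t\circ\exp$. The local
reparametrizations are unique near the identity, so they patch along this
circle. By Cauchy's theorem, ${\rm per}(g_t)$ is constant near $t_0$.
Thus the continuous function ${\rm per}(g_t)$ is locally constant wherever
it is nonzero, and hence is constant. On the other hand, for $a\in[0,1]$ the
map $(\zeta,a/\zeta,0,\ldots,0)$ sends a neighborhood of the unit circle into
$\{|z|\le2\}$. By (a) it is approximated there by null-homotopic maps in
$\cO(\C^*,Y)$, and their periods approach $2\pi i a$. \fin

Together with the theorem of \cite{ADGWX} quoted above, which is used
nowhere else in this note, this settles the question in all dimensions.

\begin{corollary}
Let $d,n\ge1$. All Oka-$d$ manifolds of dimension $n$ have the parametric
Oka-$d$ property if and only if $d\ge n$.
\end{corollary}

Our construction resembles in part the mechanism of \cite{F10}. There, a parameter set
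is cut into small pieces, and on each piece a spray is replaced, by
approximation with interpolation, by one with better global behavior. The
pieces are then joined. We treat in a similar way a spray whose parameters are
the jets to be interpolated, and this gives (a). However, we take the cores
of the new sprays from a Cantor set, so that the pieces cannot be joined,
and this gives (b). The idea of carrying a property of normal families
through an infinite induction comes from Rosay and Rudin \cite{RR}.

\begin{question}
Does the parametric Oka-1 property hold for Oka-1 manifolds that are Stein,
or for those that are compact?
\end{question}

\section{Reduction of Theorem \ref{thm} to an enlargement property}

Fix $1\le d<n$. Spaces of maps carry the compact-open topology, and a
{\em continuum} is a compact connected set. An affine map
$\lambda\colon\C^n\to\C^d$ is {\em rational} if its coefficients lie in
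$\Q+i\Q$.

Let $g$ be a holomorphic map from a $d$-dimensional manifold to $\C^n$, and
let $\lambda\colon\C^n\to\C^d$ be affine. Suppose that $y$ is a {\em simple
zero} of $\lambda\circ g$, that is, a zero at which the differential is
invertible. We write
\[
   [g]_{\lambda,y}\in\C[[z_1,\ldots,z_d]]^n
\]
for the Taylor series at $0$ of $g\circ(\lambda\circ g)^{-1}$, where the
local inverse sends $0$ to $y$. This series is unchanged when $g$ is
reparametrized. We fix a metric on power series that induces coefficientwise
convergence. Then $[g]_{\lambda,y}$ is continuous in $(g,y)$.

Let $\B_R\subset\C^d$ be the open ball of radius $R$ about $0$. For a compact
set $E\subset\C^n$ put
\begin{align*}
 \cG(E)&=\{\gamma\in\cO(\B_R,\C^n):\ \gamma(\B_R)\subset E,\
          \lambda(\gamma(0))=0,\ d(\lambda\circ\gamma)_0={\rm Id}\},\\
 \cS(E)&=\{[\gamma]_{\lambda,0}:\ \gamma\in\cG(E)\}.
\end{align*}
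These sets depend on $\lambda$ and $R$. They are compact by Montel's theorem,
and empty when $R>\max_E|\lambda|$ by the Schwarz lemma. We say that $E$ is
{\em rigid for the triple} $(\lambda,R,\epsilon)$ if every continuum in
$\cS(E)$ has diameter less than $\epsilon$.

Only countably many sources have to be considered.

\begin{lemma}\label{countable}
There is a countable collection $\fN$ of pairs $(N,A)$, where $N$ is a
bounded connected Stein submanifold of dimension $d$ in $\C^{2d+1}$ and
$A\subset N$ is finite, with the following property. Given a connected Stein
manifold $X$ of dimension $d$, a compact set $L\subset X$ and a finite set
$A_0\subset L$, there are $(N,A)\in\fN$ and a biholomorphism of $N$ onto a
neighborhood of $L$ that maps $A$ onto $A_0$.
\end{lemma}

\pf Embed $X$ as a closed submanifold of $\C^{2d+1}$, and let $\rho$ be a
holomorphic retraction of a neighborhood of $X$ onto $X$
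\cite[Theorem 3.3.3]{Fbook}. We may assume that $L$ is connected. Choose
$r\in\N$ with $L\subset\{|z|<r-1\}$. Cover $\{|z|\le r+1\}$ by finitely many
open polydiscs with rational centers and radii, such that in the closure of
each one $X$ is either empty or a graph over a $d$-dimensional coordinate
face.

There are countably many possibilities for $r$, the polydiscs, the faces and
the cardinality of $A_0$. For each possibility, the graphing functions and
the marked points range over a subset of a separable metric space. Select
countably many pairs $(X',A')$ whose data are dense in that subset. Let $\fN$
consist of all $(N,A')$, where $(X',A')$ is a selected pair and $N$ is a
component of $X'\cap\{|z|<r\}$ containing $A'$.

If the data of $(X',A')$ are close to those of $(X,A_0)$, then $X'$ is
$\cC^1$-close to $X$ near $\{|z|\le r\}$. So $\rho$ maps $X'\cap\{|z|<r\}$
biholomorphically onto an open set containing $X\cap\{|z|\le r-1/2\}$, and
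$\rho(A')$ is close to $A_0$. Holomorphic vector fields on $X$ take arbitrary
values on $A_0$. By the inverse function theorem, a composition of their
flows for small times moves $\rho(A')$ onto $A_0$. Compose $\rho$ with this
map and restrict to the component whose image contains $L$. \fin

Let $(N,A)\in\fN$, $k\in\N$ and $x\in N\setminus A$. Denote by
\[
   j\colon\cO(N,\C^n)\to J\cong\C^q
\]
the linear surjection that records the $k$-jets at the points of $A$, and by
$Q$ the closed unit ball of $J$. Fix a linear right inverse $w$ of $j$ such
that each $w(s)$ vanishes at $x$ together with its differential. The spray
$f+w(s)$ $(s\in Q)$ then realizes all jets near $j(f)$. Call
$f\in\cO(N,\C^n)$ {\em regular at $x$} if its first $d$ components have
invertible differential at $x$. Such maps form a dense open set.

Theorem \ref{thm} rests on the next statement. It is essential that the set
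$B$ does not depend on $f$, $\cW$ or $E$.

\begin{proposition}\label{main}
Given $N,A,k,x$ and $w$ as above, there is a compact neighborhood
$B\subset N$ of $x$ with the following {\em enlargement property}.
Let $f\in\cO(N,\C^n)$ be regular at $x$, let $\cW$ be a neighborhood of $0$
in $\cO(N,\C^n)$, and let $E\subset\C^n$ be a compact set that is rigid for
each of finitely many triples. Then there is a compact set $E'$, containing
$E$ in its interior, such that
\begin{itemize}
\item[\rm (i)] $E'$ is rigid for the same triples, and
\item[\rm (ii)] for each $s\in Q$ there is a map $F\in f+w(s)+\cW$ with
$j(F)=j(f)+s$ and $F(B)\subset E'$.
\end{itemize}
\end{proposition}

Let us deduce Theorem \ref{thm}.

\medskip\noindent{\em Construction of $Y$.}
For each $(N,A)\in\fN$ and $k\in\N$, choose countably many points $x$ whose
neighborhoods $B=B_x$ cover $N\setminus A$. For each such $x$, let $f$ run
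through a countable dense set of maps regular at $x$, and let $\cW$ run
through a countable basis of neighborhoods of $0$. Arrange all the resulting
data $(N,A,k,x,f,\cW)$ in one sequence. Let $\lambda_1,\lambda_2,\ldots$ be a
sequence in which every rational affine map $\C^n\to\C^d$ occurs infinitely
often.

Let $E_0$ be the given compact set, which we may take nonempty. Suppose that
$E_{l-1}$ is rigid for the triples $(\lambda_i,R_i,1/i)$ with $i<l$. Choose
$R_l>\max_{E_{l-1}}|\lambda_l|$. Then $E_{l-1}$ is also rigid for
$(\lambda_l,R_l,1/l)$. Apply Proposition \ref{main} to these $l$ triples and
the $l$-th datum, and call the resulting set $E_l$. The union
$Y=\bigcup_l E_l$ is open, and each of its compact subsets lies in
some $E_l$.

\medskip\noindent{\em Proof of} (b).
Choose a small ball $U$ about $\zeta_0$ and a rational $\lambda$ such that
$\lambda\circ g_{t_0}$ is injective near $\overline U$ and has a zero in $U$.
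For $t$ in a small compact interval $I$ around $t_0$, the map
$\lambda\circ g_t$ has a simple zero $\zeta_t\in U$, continuous in $t$.
Let $D_t$ be its differential there, and put
$\gamma_t(\zeta)=g_t(\zeta_t+D_t^{-1}\zeta)$.

Take any $i$ with $\lambda_i=\lambda$. The compact set
$\{\gamma_t(\zeta):t\in I,\ |\zeta|\le R_i\}$ lies in $E_l$ for some
$l\ge i$. So the continuum $\{[\gamma_t]_{\lambda,0}:t\in I\}$ has diameter
less than $1/i$. As $i$ can be arbitrarily large, $[g_t]_{\lambda,\zeta_t}$
does not depend on $t\in I$. For $t$ near $t_0$, the map
$\chi_t=(\lambda\circ g_{t_0})^{-1}\circ\lambda\circ g_t$ is defined on $U$.
We have $g_t=g_{t_0}\circ\chi_t$ near $\zeta_t$, and therefore on $U$.

\medskip\noindent{\em Proof of} (a).
Let $(N,A)\in\fN$ and $k\in\N$, and let $g\in\cO(N,\C^n)$ satisfy
$g(A)\subset Y$. Consider the complete metrizable space
$\{F\in\cO(N,\C^n):j(F)=j(g)\}$. For each chosen point $x$, the condition
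$F(B_x)\subset Y$ defines an open subset of it. This subset is also dense.
Indeed, given any $g'$ in the space, take a listed map $f$ close to $g'$.
Then $s=j(g'-f)$ is small, and Proposition \ref{main}(ii) with $\cW$ small
provides $F$ close to $g'$ with $j(F)=j(g')$ and $F(B_x)\subset Y$.
By Baire's theorem, the maps with $F(N)\subset Y$ are dense in the space.
In view of Lemma \ref{countable} we have proved:

\begin{itemize}
\item[$(*)$] Let $X$ be a connected Stein manifold of dimension $d$, let
$L\subset X$ be compact, and let $A_0\subset L$ be finite. Every
$g\in\cO(X,\C^n)$ with $g(A_0)\subset Y$ is a uniform limit on $L$ of
holomorphic maps from neighborhoods of $L$ into $Y$ that agree with $g$ on
$A_0$ to any given finite order.
\end{itemize}

Applied to constant maps with $A_0=\emptyset$, this shows that $Y$ is dense.
Applied to an affine map through two points of $Y$, it shows that $Y$ is
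connected.

The rest is the usual induction over sublevel sets, as in \cite{AF,F06}.
Let $X,K,A,f$ be as in the definition of an Oka-$d$ manifold. After
multiplying $X$ by a Euclidean space, we may assume that it is connected of
dimension $d$. We use the Morse theory of strongly plurisubharmonic functions
and the Mergelyan theorem for totally real handles
\cite[Sects.\ 3.7--3.11]{Fbook}. They give an exhaustion of $X$ by smoothly
bounded compact sets $L_0\subset L_1\subset\cdots$, whose boundaries avoid
$A$, with these properties:
\begin{itemize}
\item[--] $K\subset L_0$, and $f$ is holomorphic near $L_0$;
\item[--] $L_{l+1}$ has an $\cO(X)$-convex strong deformation retract $S_l$,
which is $L_l$ or the union of $L_l$ with a totally real disc avoiding $A$;
\item[--] every continuous function on $X$ that is holomorphic near $L_l$ is
a uniform limit on $S_l$ of functions in $\cO(X)$.
\end{itemize}

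Put $f_0=f$. Suppose that $f_l\colon X\to Y$ is continuous, is holomorphic
near $L_l$, and has the prescribed jets on $A\cap L_l$. By the last two
properties and the Oka--Weil theorem with interpolation, we can approximate
$f_l$ on $S_l$ by a map in $\cO(X,\C^n)$ with the prescribed jets on
$A\cap L_{l+1}$. Then $(*)$ gives a holomorphic map $g$ from a neighborhood of
$L_{l+1}$ into $Y$, with the same jets, that is close to $f_l$ on $S_l$.

The linear homotopy from $f_l$ to $g$ on $S_l$ stays in $Y$. Since $S_l$ is a
strong deformation retract of $L_{l+1}$, it extends to a homotopy between
these two maps on $L_{l+1}$. It then extends to a homotopy on $X$ from $f_l$
to a map $f_{l+1}\colon X\to Y$ that equals $g$ near $L_{l+1}$. If all
approximations are close enough, then on each $L_l$ the later maps and
homotopies converge uniformly and stay in a compact subset of $Y$.
The limit $F=\lim f_l$ is the required map.

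\section{Proof of Proposition \ref{main}}

We first record that, for nearby maps, the series at one point determines
the series at any other.

\begin{lemma}\label{continuation}
Let $\Omega$ be a connected complex manifold of dimension $d$ and let
$g_0\in\cO(\Omega,\C^n)$. For $\nu=0,1$ let $y_\nu$ be a simple zero of
$\mu_\nu\circ g_0$, where $\mu_\nu\colon\C^n\to\C^d$ is affine. For $g$ near
$g_0$, write $[g]_\nu$ for the series of $g$ at the zero of $\mu_\nu\circ g$
near $y_\nu$. If $g$ and $g'$ are sufficiently close to $g_0$, then
$[g]_0=[g']_0$ holds if and only if $[g]_1=[g']_1$.
\end{lemma}

\pf The set where $g_0$ is an immersion is the complement of a proper analytic
subset, so it is connected. Choose in it relatively compact connected open
sets $U_0\ni y_0,\,U_1,\ldots,U_r\ni y_1$, each meeting the next. We take them
so small that $\kappa_i\circ g_0$ is injective near $\overline U_i$ for an
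affine map $\kappa_i$, with $\kappa_0=\mu_0$ and $\kappa_r=\mu_1$. For $g,g'$
close to $g_0$, the maps
\[
   \chi_i=(\kappa_i\circ g)^{-1}\circ\kappa_i\circ g'
\]
are defined on $U_i$ and are close to the identity.

If $[g]_0=[g']_0$, then $g'=g\circ\chi_0$ on $U_0$ by the identity theorem.
Suppose that $g'=g\circ\chi_i$ on $U_i$. Applying $\kappa_{i+1}$, we find that
$\chi_i=\chi_{i+1}$ near a point of $U_i\cap U_{i+1}$ chosen in advance.
Hence $g'=g\circ\chi_{i+1}$ on $U_{i+1}$. For $i=r$ the identity
$g'=g\circ\chi_r$ gives $[g]_1=[g']_1$. The converse follows by symmetry. \fin

\noindent{\em The set $B$.}
Choose $\psi\in\cO(N)$ with $\psi(x)=1$ whose $k$-jet vanishes on $A$.
Choose an affine map $\phi\colon N\to\C^d$ with $\phi(x)=0$ that is a
coordinate system at $x$. After multiplying $\phi$ by a large constant, there
is a compact neighborhood $U$ of $x$ such that $\psi$ has no zeros on $U$,
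$\phi$ is injective near $U$, and $\phi(U)$ is the closed unit ball.
Since $N$ is bounded, $\Lambda=\sup_N|\phi|$ is finite, and $\Lambda\ge1$. Put
\begin{equation}\label{theta}
   \theta=\tfrac12\,(2\Lambda)^{-4q-2n},\qquad
   B=\{y\in U:|\phi(y)|\le\theta\}.
\end{equation}
Below, $m$ is a large integer and $C$ denotes constants independent of $m$.

For $u\in\cO(N,\C^n)$ let $P_m u$ be the Taylor polynomial at $0$, of degree
less than $m$, of $(u/\psi)\circ(\phi|_U)^{-1}$. Set
\[
   \Theta_m u=u-\psi\cdot(P_m u)\circ\phi\in\cO(N,\C^n).
\]
Then $j(\Theta_m u)=j(u)$. Each homogeneous term of the Taylor series is
bounded on the unit ball by $C\|u\|$, where $\|u\|=\max_U|u|$. Therefore
\begin{equation}\label{Theta}
   |\Theta_m u|\le C\theta^m\|u\|\ \text{ on } B,\qquad
   |\Theta_m u-u|\le Cm\Lambda^m\|u\|\,|\psi|\ \text{ on } N.
\end{equation}

\medskip\noindent{\em A Cantor set of cores.}
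Now let $f$, $\cW$ and $E$ be given, and let $e\in\C^n$ be the $(d+1)$-st
standard basis vector. Choose a Cantor set $\Gamma\subset\C$ and a
neighborhood $\cW'$ of $0$ such that $c\psi e+\cW'\subset\cW$ for all
$c\in\Gamma$. Every nonempty compact metric space is a continuous image of a
Cantor set, so there is a continuous surjection $\pi\colon\Gamma\to Q$. Put
\[
   \cK=\{f+w(\pi(c))+c\psi e:\ c\in\Gamma\}\subset\cO(N,\C^n).
\]
The member with parameter $c$ has the value $f(x)+ce$ at $x$. So $\cK$ is a
Cantor set, and $g\in\cK$ is determined by $g(x)$. Let $\mu_*(z)$ consist of
the first $d$ coordinates of $z-f(x)$. Then $x$ is a simple zero of
$\mu_*\circ g$ for every $g\in\cK$.

\begin{lemma}\label{zero}
Fix $\lambda$, $R$ and a compact set $E^*\subset\C^n$. Let $Z$ be the set of
all series $[\gamma]_{\lambda,0}$, where $\gamma\in\cG(E^*)$ satisfies
$\gamma=g\circ\chi$ on a nonempty open subset of $\B_R$ for some $g\in\cK$
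and some holomorphic map $\chi$ into $N$. Then $Z$ has topological dimension
at most zero.
\end{lemma}

\pf For a rational affine map $\mu$, let $I_\mu$ be the set of
\[
   (\gamma,\zeta,g,y)\in\cG(E^*)\times\B_R\times\cK\times N
\]
such that $\zeta$ and $y$ are simple zeros of $\mu\circ\gamma$ and
$\mu\circ g$, respectively, and $[\gamma]_{\mu,\zeta}=[g]_{\mu,y}$.
This set is locally closed, hence locally compact and second countable.
Every $\gamma$ in the definition of $Z$ is an immersion on a dense open set.
It therefore occurs in some $I_\mu$, with $y=\chi(\zeta)$.

Apply Lemma \ref{continuation} on $\B_R$ and on $N$. It shows that each point
of $I_\mu$ has a compact neighborhood $I'\subset I_\mu$ in which any two
elements satisfy
\begin{align*}
 [\gamma]_{\lambda,0}=[\gamma']_{\lambda,0}
   &\iff[\gamma]_{\mu,\zeta}=[\gamma']_{\mu,\zeta'}
    \iff[g]_{\mu,y}=[g']_{\mu,y'}\\
   &\iff[g]_{\mu_*,x}=[g']_{\mu_*,x}\iff g=g'.
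\end{align*}
So the continuous maps on $I'$ with values $[\gamma]_{\lambda,0}$ and $g$ have
the same fibers. As $I'$ is compact, their images are homeomorphic, and the
second image lies in the Cantor set $\cK$. Thus $Z$ is contained in a
countable union of compact zero-dimensional sets. Such a union is
zero-dimensional by the sum theorem \cite[Theorem II 2]{HW}. \fin

\noindent{\em Sprays with values in thin tubes.}
Put $\eta=(2\Lambda)^{-m}$ and $\delta=\theta^m$. Choose an $\eta$-dense set
$\{s_1,\ldots,s_M\}\subset Q$ with $M\le C\eta^{-2q}$. Choose
$c_i\in\pi^{-1}(s_i)$, and let $g_i=f+w(s_i)+c_i\psi e\in\cK$. For vectors
$\tau_i\in\C^n$ with $|\tau_i|\le\eta$, to be selected shortly, define
\[
   T_i=\{z:{\rm dist}(z,g_i(B)+\tau_i)\le\delta\},\qquad
   E'_m=\{z:{\rm dist}(z,E)\le 1/m\}\cup\bigcup_{i=1}^M T_i.
\]
We shall take $E'=E'_m$ for a large $m$.

Given $s\in Q$, choose $i$ with $|s-s_i|\le\eta$, and put
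\[
   u=w(s-s_i)-\tau_i,\qquad F=g_i+\tau_i+\Theta_m u.
\]
Then $\|u\|\le C\eta$ and $j(F)=j(f)+s$. Moreover,
\[
   F=f+w(s)+c_i\psi e+(\Theta_m u-u).
\]
By (\ref{Theta}) the last term is bounded by $Cm2^{-m}|\psi|$, so it belongs
to $\cW'$ for large $m$. Also by (\ref{Theta}), we have
$|F-g_i-\tau_i|\le C\eta\delta\le\delta$ on $B$ for large $m$, whence
$F(B)\subset T_i$. These estimates are uniform in $s$ and in the vectors
$\tau_i$. This proves (ii) for all large $m$.

We select the $\tau_i$ so that the tubes overlap very little. Let $\Xi_m$ be
the set of points lying in two of the tubes. The maps in $\cK$ are uniformly
Lipschitz on $B$. Hence $g_i(B)$ has a $\delta$-neighborhood covered by at
most $C\delta^{-2d}$ balls of radius $C\delta$, and their translates by
$\tau_i$ cover $T_i$. Let the $\tau_i$ be independent and uniformly
distributed in the ball of radius $\eta$. Two given balls belonging to
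different tubes meet with probability at most $C(\delta/\eta)^{2n}$. Since
$n\ge d+1$, the expected number of pairs that meet is at most
\[
   CM^2\delta^{-4d}(\delta/\eta)^{2n}\le C\eta^{-4q-2n}\delta^{2-2d}.
\]
Fix vectors $\tau_i$ for which this bound holds. By (\ref{theta}), the set
$\Xi_m$ is then covered by balls whose radii $r_\nu$ satisfy
\begin{equation}\label{content}
   \sum_\nu r_\nu^{2d-1}\le C\eta^{-4q-2n}\delta=C2^{-m}.
\end{equation}

\medskip\noindent{\em Limits of maps into $E'_m$.}
Fix one of the given triples $(\lambda,R,\epsilon)$. Choose a closed ball
$E^*$ containing all the sets $E'_m$, and let $Z$ be as in Lemma \ref{zero}.
Suppose that maps $\gamma_m\in\cG(E'_m)$ converge to $\gamma$ along a
sequence $m\to\infty$. We claim that
\begin{equation}\label{limit}
   [\gamma]_{\lambda,0}\in\cS(E)\cup Z.
\end{equation}

This is clear if $\gamma(\B_R)\subset E$. Otherwise there is a small closed
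cube $V\subset\B_R\subset\R^{2d}$, with edges parallel to the axes, such that
$\gamma(V)\cap E=\emptyset$ and $\gamma$ is an embedding near $V$. For large
$m$ the maps $\gamma_m|_V$ are uniformly bi-Lipschitz and take values in
$\bigcup_i T_i$. By (\ref{content}), the set $V_m=V\cap\gamma_m^{-1}(\Xi_m)$
is covered by sets whose diameters, raised to the power $2d-1$, have sum at
most $C2^{-m}$. So the projection of $V_m$ to each coordinate hyperplane has
measure at most $C2^{-m}$.

Join two points $p,p'\in V$ by changing one real coordinate at a time.
When $(p,p')$ is uniformly distributed in $V\times V$, each of these $2d$
segments lies on a uniformly distributed line through $V$ parallel to one
axis. Hence, for large $m$, at least half of all pairs are joined by paths in
$V\setminus V_m$. By Fubini's theorem, some point $p$ is so joined to all
points of a set of measure at least $|V|/2$. The tubes are closed and are
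disjoint outside $\Xi_m$, so $\gamma_m$ maps each such path into the one tube
containing $\gamma_m(p)$. Thus there is an index $i(m)$ for which
\[
   H_m=V\cap\gamma_m^{-1}(T_{i(m)})
\]
has measure at least $|V|/2$.

Pass to a subsequence along which $g_{i(m)}$ converges to some $g\in\cK$.
The points lying in infinitely many of the sets $H_m$ form a set of measure
at least $|V|/2$. Since $\eta$ and $\delta$ tend to zero, $\gamma$ maps this
set into $g(B)$.

The map $g$ is an immersion outside a proper analytic subset of $N$.
The image of that subset has zero $2d$-dimensional Hausdorff measure, so its
preimage under $\gamma|_V$ is a null set. The rest of $N$ is covered by
countably many open sets $O$ that $g$ embeds as closed submanifolds of open
subsets of $\C^n$. For one of them, $\gamma^{-1}(g(O))$ has positive measure.
Being an analytic subset of an open set, it has interior points. On its
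interior we have $\gamma=g\circ\chi$ with $\chi=(g|_O)^{-1}\circ\gamma$.
Hence $[\gamma]_{\lambda,0}\in Z$, and (\ref{limit}) is proved.

\medskip\noindent{\em Rigidity of $E'_m$.}
Suppose that, for infinitely many $m$, the set $\cS(E'_m)$ contains a
continuum $\Sigma_m$ of diameter at least $\epsilon$. These continua lie in
the compact metric space $\cS(E^*)$. So a subsequence converges in the
Hausdorff metric to a continuum $\Sigma$ of diameter at least $\epsilon$.
By Montel's theorem and (\ref{limit}), we have $\Sigma\subset\cS(E)\cup Z$.

Since $E$ is rigid for our triple, $\Sigma\setminus\cS(E)$ is nonempty. It is
open in $\Sigma$, and it is zero-dimensional by Lemma \ref{zero}. A point of
this set therefore has arbitrarily small neighborhoods that are open and
closed in $\Sigma\setminus\cS(E)$. If such a neighborhood is small enough,
its closure misses $\cS(E)$, so it is a proper open and closed subset of
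$\Sigma$. This contradicts the connectedness of $\Sigma$.

Thus $E'_m$ is rigid for $(\lambda,R,\epsilon)$ for all large $m$. There are
only finitely many triples, so (i) and (ii) hold together once $m$ is large
enough. This proves Proposition \ref{main}, and with it Theorem \ref{thm}.

\begin{thebibliography}{00}

\bibitem{AF}
Alarc\'on, A., Forstneri\v c, F.:
Oka-1 manifolds.
Math.\ Z.\ 311 (2025). arXiv:2303.15855

\bibitem{ADGWX}
An, S., Du, Y.-H., Guo, B., Wang, P.-C., Xie, S.-Y.:
Local characterizations of Oka manifolds.
Preprint (2026). arXiv:2610.10475

\bibitem{F06}
Forstneri\v c, F.:
Runge approximation on convex sets implies the Oka property.
Ann.\ of Math.\ 163 (2006) 689--707

\bibitem{F09}
Forstneri\v c, F.:
Oka manifolds.
C.\ R.\ Acad.\ Sci.\ Paris, Ser.\ I 347 (2009) 1017--1020

\bibitem{F10}
Forstneri\v c, F.:
Oka maps.
C.\ R.\ Acad.\ Sci.\ Paris, Ser.\ I 348 (2010) 145--148

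\bibitem{Fbook}
Forstneri\v c, F.:
Stein Manifolds and Holomorphic Mappings, 2nd ed.
Springer, Cham (2017)

\bibitem{FL}
Forstneri\v c, F., L\'arusson, F.:
Oka-1 manifolds: new examples and properties.
Math.\ Z.\ 309 (2025)

\bibitem{HW}
Hurewicz, W., Wallman, H.:
Dimension Theory.
Princeton University Press (1941)

\bibitem{RR}
Rosay, J.-P., Rudin, W.:
Holomorphic maps from $\C^n$ to $\C^n$.
Trans.\ Amer.\ Math.\ Soc.\ 310 (1988) 47--86

\end{thebibliography}
\end{document}
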